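# The Γ-limit of the harmonic REBO bending energy of graphene for all values of the bond constants

Claude

*Autonomous unpublished manuscript*

## Abstract

Davini, Favata and Paroni computed the Γ-limit of a harmonic lattice energy for a clamped graphene sheet, under sign conditions on its three constants. We determine the Γ-limit for every real value of the constants. The lattice is stable exactly on a cone defined by four explicit linear inequalities, and we characterize compactness and the non-local limits on the whole closed cone. Whenever the limit energy lives on $H^2_0$, minima and minimizers converge at the optimal rate, linear in the lattice size. In the interior of the cone the first correction is, for smooth domains without lattice-aligned boundary parts, an edge energy. We also find the Γ-limit for free edges, on the largest range of constants that is admissible for all Lipschitz domains.

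**Keywords**: Graphene bending, Γ-convergence, Phonon stability, Non-locality, Edge energy

## 1 Introduction

A graphene sheet is one atom thick, so its resistance to bending cannot come from the stretching of parallel layers. In the 2nd-generation Brenner (REBO) potential [1] it comes from the dihedral angles and from a self-stress in the bond angles. It is natural to ask which combinations of these interactions produce a plate, and how accurate the plate model is.

Variational limits are known for hexagonal networks of bars [5], for chains of atoms [6], and for crystalline films with several layers [7]. For the harmonic REBO model, Davini, Favata and Paroni computed a pointwise limit in [3], and later proposed a Föppl–von Kármán extension [4]. Our starting point is their Γ-convergence theorem [2]. It concerns clamped sheets whose dihedral constants and self-stress satisfy
$$k^{\mathcal Z}>0,\qquad k^{\mathcal C}\ge0,\qquad \tau_0\le0 .$$
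The limit is a plate energy, except when $k^{\mathcal C}=\tau_0=0$, where it is non-local. The proof estimates the three contributions separately, and so needs each to be non-negative.

We remove the sign conditions and make the convergence quantitative.

1. We find the Γ-limit for all real constants, with necessary and sufficient conditions for compactness. The non-local case of [2] is one ray in a face of the stability cone. A family of screened non-local energies joins this face to the local plate.
2. We prove an error bound of optimal order on Lipschitz domains and obtain the first-order term.
3. We treat free edges. Here the Gaussian curvature term, whose integral vanishes for clamped sheets, contributes to the limit.

Fourier criteria for lattice stability are classical; see [8, 9], and [10] for the separation of displacement and shift in multilattices. Out-of-plane frequencies of graphene at the symmetry points are computed in [11]. Our point is that four such tests are sufficient for this model, and that the limit can be found even where stability degenerates. Error estimates for scalar difference schemes go back to [12]; see [13] for the biharmonic equation on a cube, where spline smoothing is also used. We borrow local translations from Savaré [14]. A first-order lattice boundary correction, for harmonic measure, is discussed in [15].

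Sec. 2 recalls the energy and Sec. 3 states the results. Sec. 4 studies the Fourier symbol, Sec. 5 gives lower bounds, and Sec. 6 constructs interpolants. The theorems are proved in Secs. 7 and 8.

**Notation.** We write $\|\cdot\|$ for the norm of $L^2(\mathbb R^2)$ and $\hat w$ for the unitary Fourier transform. The counter-clockwise rotation of $\mathbf a$ by $\pi/2$ is $\mathbf a^\perp$. Constants $c,C>0$ do not depend on the lattice size $\ell$. We set $\omega=3\sqrt3/2$ and
$$\mathbf q(w)=(2\partial_{12}w,\ \partial_{11}w-\partial_{22}w).$$
Then $|\mathbf q(w)|^2=(\Delta w)^2-4\det\nabla^2w$. For $w\in L^2(\mathbb R^2)$, Plancherel's theorem gives $\|\mathbf q(w)\|=\|\Delta w\|=\|\nabla^2w\|$.

## 2 The bending energy of the lattice

Let $\mathbf p_1=(\frac{\sqrt3}2,-\frac12)$, $\mathbf p_2=(0,1)$, $\mathbf p_3=(-\frac{\sqrt3}2,-\frac12)$, with indices modulo 3. Let $\mathbf d_j=\mathbf p_j-\mathbf p_3$ for $j=1,2$. The atoms occupy
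$$L_1=\ell(\mathbb Z\mathbf d_1+\mathbb Z\mathbf d_2),\qquad L_2=L_1-\ell\mathbf p_3 .$$
An edge is a pair $e=(x,y)$ with $x\in L_2$ and $y=x+\ell\mathbf p_i$. For an out-of-plane displacement $w$ and $\{i,j,h\}=\{1,2,3\}$, define the strains
$$
\begin{aligned}
\mathsf Z_{e,j}&=w(x+\ell\mathbf p_j)-w(x)-w(y)+w(y-\ell\mathbf p_j),\\
\mathsf C_{e,j}&=-w(x+\ell\mathbf p_j)+2w(x)-2w(y)+w(y-\ell\mathbf p_h).
\end{aligned}
$$
For any atom $x$ let $s(x)=\sum_{x'}(w(x')-w(x))$, summed over the three nearest neighbors. Each strain involves four atoms and vanishes on affine functions. The energy of [2, 3] is
$$
\mathcal U_\ell(w)=\frac2{3\ell^2}\Big(k^{\mathcal Z}\sum_{e,j}\mathsf Z_{e,j}^2+k^{\mathcal C}\sum_{e,j}\mathsf C_{e,j}^2+k^s\sum_xs(x)^2\Big),\qquad k^s=-\tfrac{\sqrt3}2\tau_0. \tag{1}
$$
This value of $k^s$ follows [3, (11) and (15)] and gives the coefficient stated in [2, Theorem 2]. The explicit discrete self-energy in [2] has an extra factor $1/2$, which only rescales $\tau_0$.

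For $\mathbf k=(k^{\mathcal Z},k^{\mathcal C},k^s)\in\mathbb R^3$ put $\alpha=k^{\mathcal Z}+k^{\mathcal C}$, $\beta=k^{\mathcal Z}+k^s/3$, and
$$
\begin{aligned}
a&=5k^{\mathcal Z}+2k^{\mathcal C}+k^s,& b&=3k^{\mathcal C}+k^s,\\
m_1&=k^{\mathcal Z}+2k^{\mathcal C}+k^s,& m_2&=4k^{\mathcal Z}+3k^{\mathcal C}+k^s.
\end{aligned}
$$
Thus
$$a=2\alpha+3\beta,\qquad m_1=\beta+\tfrac23b,\qquad m_2=2\alpha+2\beta+\tfrac13b,\qquad a+b=m_1+m_2 .$$

Let $t_e=\mathsf Z_{e,i+1}-\mathsf Z_{e,i+2}$ and $s_e^\pm=s(y)\pm s(x)$. The two Z-strains of $e$ have sum $s_e^+$. The two C-strains have sum $s^-_e$ and difference $-t_e$. Therefore
$$
\mathcal U_\ell(w)=\frac1{3\ell^2}\sum_e\Big(\alpha\,t_e^2+\beta\,(s_e^+)^2+\frac b3\,(s_e^-)^2\Big). \tag{2}
$$

## 3 Assumptions and main results

Unless stated otherwise, $\Omega$ is a bounded Lipschitz domain. Let $T^\ell(x)$ be the closed triangle, of area $\omega\ell^2/2$, whose vertices are the centers of the three hexagons at the atom $x$. We identify displacements with functions that are constant on these triangles.

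As in [2], $\mathcal A_\ell$ consists of the displacements with $w(x)=0$ whenever $T^\ell(x)\not\subset\Omega$. In Theorems 1–4 we set $\mathcal U_\ell=+\infty$ on $L^2(\Omega)\setminus\mathcal A_\ell$, and functions on $\Omega$ are extended by zero. Define
$$\mathcal K=\{\mathbf k:\ a,b,m_1,m_2\ge0\},\qquad \mathcal K_*=\{\mathbf k\in\mathcal K:\ a>0,\ b+m_1m_2>0\}.$$

**Theorem 1.** *All sequences $w_\ell\in\mathcal A_\ell$, $\ell\to0$, with $\sup\mathcal U_\ell(w_\ell)<\infty$ are precompact in $L^2(\Omega)$ if and only if $\mathbf k\in\mathcal K$ and $a>0$. In that case their limit points lie in $H_0^1(\Omega)$. They all lie in $H^2_0(\Omega)$ if and only if $\mathbf k\in\mathcal K_*$.*

For $\mathbf k\in\mathcal K$ and $0\le\mu<\infty$ set
$$
\mathcal F_\mu(w,\gamma)=\frac1{2\sqrt3}\Big(m_1\|\mathbf q(w)-2\nabla\gamma\|^2+m_2\|\mathbf q(w)+\nabla\gamma\|^2+16\mu\|\gamma\|^2\Big).
$$
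Derivatives are taken in $\mathcal D'(\mathbb R^2)$, and terms with zero coefficient are omitted. Set also $\mathcal F_\infty(w,0)=\frac a{2\sqrt3}\|\mathbf q(w)\|^2$, and $\mathcal F_\infty(w,\gamma)=+\infty$ for $\gamma\ne0$. Let
$$\mathcal N_\mu(w)=\inf_{\gamma\in L^2(\Omega)}\mathcal F_\mu(w,\gamma)\quad\text{if }w\in H^1_0(\Omega),\qquad \mathcal N_\mu(w)=+\infty\quad\text{otherwise}.$$
Thus $\mathcal N_\infty$ is the plate energy $\frac a{2\sqrt3}\int_\Omega(\Delta w)^2$, with domain $H_0^2(\Omega)$.

**Theorem 2.** *For every $\mathbf k\in\mathbb R^3$, the functionals $\mathcal U_\ell$ Γ-converge in $L^2(\Omega)$ to*
$$
\mathcal U_0=\begin{cases}
\mathcal N_\infty&\text{if }\mathbf k\in\mathcal K,\ a>0,\ b>0,\\
\mathcal N_0&\text{if }\mathbf k\in\mathcal K,\ a>0,\ b=0,\\
0&\text{if }\mathbf k\in\mathcal K,\ a=0,\\
-\infty&\text{if }\mathbf k\notin\mathcal K.
\end{cases}
$$
*More generally, suppose that the constants $\mathbf k_\ell\in\mathcal K$ depend on $\ell$ and converge to $\mathbf k$, with $a>0$ and $b_\ell/\ell^2\to\mu\in[0,\infty]$. Then the Γ-limit is $\mathcal N_\mu$.*

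*For fixed $\mathbf k$ in the interior of $\mathcal K$, Theorems 1 and 2 also hold on every bounded simply connected open set.*

**Remark 1.** The cone $\mathcal K$ is generated by $(0,-1,3)$, $(1,1,-3)$, $(-1,-1,7)$ and $(0,1,-2)$. So each constant may be negative at interior points. The first two rays are those on which compactness holds but the limits need not be in $H^2$. The range of [2] lies in $\mathcal K_*$, and that of [2, Theorem 2] lies in the interior of $\mathcal K$.

**Remark 2.** For $b=0$, $a>0$, $\mu<\infty$ and $w\in H^2_0(\Omega)$, minimization in $\gamma$ gives
$$2\sqrt3\,\mathcal N_\mu(w)=a\|\Delta w\|^2-4\alpha^2\big\langle \operatorname{div}\mathbf q(w),\,(16\mu-(4m_1+m_2)\Delta)^{-1}\operatorname{div}\mathbf q(w)\big\rangle,$$
with Dirichlet conditions in the inverse. The case $\mathbf k=(k^{\mathcal Z},0,0)$, $\mu=0$ is [2, Theorem 3]. Our $\gamma$ is $3/2$ times the one used there.

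For $\mathbf k\in\mathcal K_*$, $f\in L^2(\Omega)$ and $\ell\ge0$, let $M_\ell(f)$ and $\mathcal R_\ell f$ be the minimum and the minimizer of $\mathcal U_\ell(w)-\int_\Omega fw$.

**Theorem 3.** *If $\mathbf k\in\mathcal K_*$, then for small $\ell$*
$$|M_\ell(f)-M_0(f)|\le C\ell\|f\|^2,\qquad \|\mathcal R_\ell f-\mathcal R_0f\|\le C\ell\|f\|.$$
*In particular each eigenvalue converges with order $\ell$. For every $\mathbf k\in\mathcal K_*$ this order is optimal, already for the first eigenvalue of an equilateral triangle.*

**Theorem 4.** *Let $\mathbf k$ be interior to $\mathcal K$. There is $\varphi\in C(S^1)$, depending only on $\mathbf k$, with the following property. Let $\partial\Omega$ be smooth, with inner normal $\nu$. Assume that the boundary points whose tangent is parallel to a vector of $L_1$ form a set of zero length, as happens for every analytic boundary. Then, for all $f\in L^2(\Omega)$ and $w=\mathcal R_0f$,*
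$$M_\ell(f)=M_0(f)+\ell\int_{\partial\Omega}\varphi(\nu)(\Delta w)^2\,ds+o(\ell).$$

For a sheet with free edges, let $\mathcal V_\ell(w)$ be the sum of those terms of (1) whose four atoms lie in $\Omega$. It is defined for $w\in L^2(\Omega)$ constant on each $T^\ell(x)\cap\Omega$, and is $+\infty$ otherwise. With derivatives now taken in $\Omega$, put
$$\mathcal G(w,\gamma)=\frac1{2\sqrt3}\int_\Omega2\alpha|\mathbf q(w)+\nabla\gamma|^2+3\beta(\Delta w)^2+6\beta|\nabla\gamma|^2 .$$

**Theorem 5.** *If $k^{\mathcal Z},k^{\mathcal C},k^s\ge0$ are not all zero, then $\mathcal V_\ell$ Γ-converges in $L^2(\Omega)$ to*
$$
\mathcal V_0(w)=\begin{cases}\mathcal G(w,0)=\dfrac1{2\sqrt3}\displaystyle\int_\Omega a(\Delta w)^2-8\alpha\det\nabla^2w&\text{if }b>0,\\[2mm]
\min_{\gamma\in H^1(\Omega)}\mathcal G(w,\gamma)&\text{if }b=0.\end{cases}
$$
*The domain of $\mathcal V_0$ is $H^2(\Omega)$ if $\alpha>0$, and $\{w:\Delta w\in L^2(\Omega)\}$ if $\alpha=0$. The liminf inequality holds also under weak convergence.*

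*If one of the three constants is negative, there is a Lipschitz domain on which the lower Γ-limit is identically $-\infty$.*

We do not obtain a rate on the two exceptional rays of Remark 1. Nor do we exclude that a particular free sheet admits some negative constants.

## 4 The symbol of the energy and its long-wave limit

Let $L^*=\{\kappa:\kappa\cdot\mathbf d_1,\ \kappa\cdot\mathbf d_2\in2\pi\mathbb Z\}$, and let $B$ be a fundamental cell of $L^*$. For finitely supported $w$ put
$$u(\xi)=\frac{\omega\ell^2}{2\pi}\sum_{x\in L_2}w(x)e^{-i\xi\cdot x},\qquad v(\xi)=\frac{\omega\ell^2}{2\pi}\sum_{x\in L_1}w(x)e^{-i\xi\cdot x}.$$
By Parseval's identity,
$$\mathcal U_\ell(w)=\frac1{3\omega\ell^4}\int_{B/\ell}H(\ell\xi)[u,v]\,d\xi, \tag{3}$$
where the Hermitian form $H(\theta)$ is the symbol of the sum in (2).

We write $[h_0;h_1]$ for the form $h_0(|u|^2+|v|^2)+2\operatorname{Re}(h_1\bar uv)$, and set
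$$z_j=e^{i\theta\cdot\mathbf p_j},\qquad z=z_1+z_2+z_3,\qquad \rho_j=|z_{j+1}-z_{j+2}|^2,$$
$$\rho=\rho_1+\rho_2+\rho_3=9-|z|^2,\qquad P=\rho_1\rho_2\rho_3 .$$

**Lemma 6.** *With $g=12(\alpha-b)-(\alpha+\beta-b/3)\rho$, we have $H=[h_0;h_1]$, where*
$$h_0=36b+(\alpha+3\beta-3b)\rho,\qquad h_1=gz-4\alpha\bar z^2 .$$
*Moreover,*
$$\det H=\alpha gP+\tfrac12\rho^2\big((8-\rho)\,ab+\rho\,m_1m_2\big). \tag{4}$$

*Proof.* The adjacency operator has symbol $A=[0;z]$, with $A^2=9-\rho$, and $s=(A-3)w$. So the sums $\sum_e(s_e^\pm)^2$ have symbols $(3-A)^2(3\pm A)$, that is,
$$S_+=\rho(3-A)=[3\rho;-\rho z],\qquad S_-=[108-9\rho;(\rho-36)z].$$

On edges parallel to $\mathbf p_j$, the transform of $t_e$ is $(z_{j+1}-z_{j+2})(v-z_j^2u)$. From $z_1z_2z_3=1$ we get $\sum z_j^2=z^2-2\bar z$ and
$$\sum_j\rho_jz_j^2=2\sum_jz_j^2-\sum_{j\ne h}z_j\bar z_h^2=4z^2-(12-\rho)\bar z .$$
Hence $\sum_et_e^2$ has symbol $[\rho;(12-\rho)z-4\bar z^2]$. This gives $H$.

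The $z_j$ are the roots of $X^3-zX^2+\bar zX-1$. Its discriminant is $-P$, whence $8\operatorname{Re}z^3=P+216-36\rho+\rho^2$. Therefore
$$\det H-\alpha gP=h_0^2-(9-\rho)g^2-16\alpha^2(9-\rho)^2+\alpha g(216-36\rho+\rho^2).$$
The right-hand side is a cubic in $\rho$. Its coefficients, in increasing order, are $0$, $0$, $4ab$ and $(\alpha+\beta-b/3)(\beta-b/3)=(m_1m_2-ab)/2$. ∎

For $\kappa\in L^*$, the three numbers $e^{i\kappa\cdot\mathbf p_j}$ equal the same cube root of unity $\zeta_\kappa$. The shift $\xi\mapsto\xi+\kappa/\ell$ multiplies $u$ by $\zeta_\kappa$ and fixes $v$. Also
$$H(\theta+\kappa)[\zeta_\kappa u,v]=H(\theta)[u,v], \tag{5}$$
so the integrand in (3) is periodic.

**Lemma 7.** *$H(\theta)\ge0$ for all $\theta$ if and only if $\mathbf k\in\mathcal K$. In that case*
$$H[u,v]\ge\frac a{24}\,\min_j\rho_j\,\sum_{h=1}^3|z_hv-u|^2. \tag{6}$$

*Proof.* On the axis $\theta_2=0$, the number $z$ is real and ranges over $[-1,3]$. For real $z$, Lemma 6 gives
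$$H[1,1]=(3-z)^2\big((1+z)a+(3-z)m_1\big). \tag{7}$$
Furthermore, $H[1,-1]$ equals $144b$ at $z=3$ and $16m_2$ at $z=-1$. So all four inequalities are necessary.

For sufficiency, consider the four symbols in the table. Their determinants follow from (4).

| | $(a,b,m_1,m_2)$ | $(\alpha,\beta)$ | $h_0$ | determinant |
|---|---|---|---|---|
| $E_1$ | $(1,0,1,0)$ | $(-1,1)$ | $2\rho$ | $12P$ |
| $E_2$ | $(1,0,0,1)$ | $(\frac12,0)$ | $\rho/2$ | $(3-\rho/4)P$ |
| $E_3$ | $(0,1,1,0)$ | $(-\frac12,\frac13)$ | $36-5\rho/2$ | $(9-\rho/4)P$ |
| $E_4$ | $(0,1,0,1)$ | $(1,-\frac23)$ | $36-4\rho$ | $0$ |

All four are non-negative, since $0\le\rho\le9$. As $H$ is linear in $\mathbf k$ and $a+b=m_1+m_2$,
$$(a+b)H=am_1E_1+am_2E_2+bm_1E_3+bm_2E_4. \tag{8}$$
On $\mathcal K$, $a+b$ vanishes only at $\mathbf k=0$. This proves sufficiency.

For (6) we may assume $\rho>0$. We have $E_1+2E_2=S_+$ and $\det S_+=\rho^3$. So for $j=1,2$ the eigenvalues of $S_+^{-1}E_j$ lie in $[0,1]$, and their product is at least $\frac34P\rho^{-3}$. Each is therefore at least $\frac34P\rho^{-3}$, and (8) gives
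$$H\ge\tfrac34\,aP\rho^{-2}(3-A).$$
If $\rho_1\le\rho_2\le\rho_3$, the triangle inequality gives $\rho_3\le4\rho_2$, and so $\rho^2\le18\rho_2\rho_3$. Finally $(3-A)[u,v]=\sum_h|z_hv-u|^2$. ∎

We now separate the mean displacement $W=(u+v)/2$ from the scaled shift $G=(u-v)/\ell$. Put
$$Q_\ell(\xi)[W,G]=\frac1{3\omega\ell^4}H(\ell\xi)\big[W+\tfrac\ell2G,\ W-\tfrac\ell2G\big],\qquad \varpi(\xi)=3\xi_1^2\xi_2-\xi_2^3 .$$

**Lemma 8.** *For $\ell|\xi|\le1$, uniformly for bounded $\mathbf k$,*
$$
\begin{aligned}
2\sqrt3\,Q_\ell={}&a|\xi|^4|W|^2-4\big(\alpha-\tfrac b3\big)\varpi(\xi)\operatorname{Im}(\bar GW)+\Big(\frac{16b}{\ell^2}+2(a-\alpha-3b)|\xi|^2\Big)|G|^2\\
&+O(\ell^2|\xi|^2)\big(|\xi|^4|W|^2+|\xi|^2|G|^2\big).
\end{aligned}
$$

*Proof.* We have $\operatorname{Re}z=3-\frac34|\theta|^2+O(|\theta|^4)$ and $\operatorname{Im}z=\frac18\varpi(\theta)+O(|\theta|^5)$. Both $h_0$ and $\operatorname{Re}h_1$ are even polynomials in $\operatorname{Im}z$, so replacing $z$ by $\operatorname{Re}z$ changes them by $O(|\theta|^6)$. Using (7) and Lemma 6, we obtain
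$$
\begin{aligned}
2(h_0+\operatorname{Re}h_1)&=\tfrac94a|\theta|^4+O(|\theta|^6),\\
2(h_0-\operatorname{Re}h_1)&=144b+18(a-\alpha-3b)|\theta|^2+O(|\theta|^4),\\
\operatorname{Im}h_1&=\tfrac32(3\alpha-b)\varpi(\theta)+O(|\theta|^5).
\end{aligned}\tag{9}
$$
Insert these, with $V=\ell G/2$, in
$$H[W+V,W-V]=2(h_0+\operatorname{Re}h_1)|W|^2+2(h_0-\operatorname{Re}h_1)|V|^2-4\operatorname{Im}h_1\operatorname{Im}(\bar VW).\qquad ∎$$

If $b=0$, then $m_1+m_2=a$, $m_2-2m_1=2\alpha$ and $4m_1+m_2=2(a-\alpha)$. In that case Plancherel's theorem gives, for $\mathbf k\in\mathcal K$ and $\mu<\infty$,
$$2\sqrt3\,\mathcal F_\mu(w,\gamma)=\int a|\xi|^4|\hat w|^2-4\alpha\varpi\operatorname{Im}(\bar{\hat\gamma}\hat w)+\big(16\mu+2(a-\alpha)|\xi|^2\big)|\hat\gamma|^2\,d\xi. \tag{10}$$

## 5 Lower bounds

In this section $\Omega$ is any bounded open set. On the boundary of $\mathcal K$ the symbol may degenerate along whole lines. Compactness survives because the transform of a function with bounded support cannot concentrate near these lines. Let
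$$\mathcal E(w)=\sum_{e=(x,y)}(w(x)-w(y))^2 .$$

**Lemma 9.** *There is $c=c(\Omega)>0$ such that $\mathcal U_\ell(w)\ge c\,a\,\mathcal E(w)$ for all $\mathbf k\in\mathcal K$, $\ell\le1$ and $w\in\mathcal A_\ell$.*

*Proof.* Fix $j,h$. Complete $\mathbf d=\mathbf p_{j+1}-\mathbf p_{j+2}$ to a basis $\mathbf d,\mathbf d'$ of $\ell^{-1}L_1$. Use the coordinates $t=\theta\cdot\mathbf d$ and $t'=\theta\cdot\mathbf d'$ modulo $2\pi$, so that $\rho_j=4\sin^2(t/2)$.

The function $F=z_hv-u$ is the transform of $x\mapsto w(x+\ell\mathbf p_h)-w(x)$ on $L_2$. For fixed $t'$ it is, up to a unimodular factor, a trigonometric polynomial in $t$ with at most $N\le C/\ell$ terms. By the Cauchy–Schwarz inequality,
$$\sup_t|F|^2\le\frac N{2\pi}\int_{-\pi}^\pi|F|^2dt .$$
So the strip $|t|\le\pi/(6N)$ carries at most one sixth of $\int|F|^2$.

The three strips, $j=1,2,3$, carry at most one half. Outside them $\min_j\rho_j\ge c\ell^2$. Now apply (3), (6) and Parseval's identity. ∎

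**Lemma 10.** *Let $\mathbf k_\ell\in\mathcal K$ converge to $\mathbf k$, with $a>0$ and $b_\ell/\ell^2\to\mu$. Let $w_\ell\in\mathcal A_\ell$ have bounded energy. Then there are $w\in H^1(\mathbb R^2)$ and $\gamma\in L^2(\mathbb R^2)$, supported in $\overline\Omega$, such that along a subsequence*
$$w_\ell\to w\ \text{ in }L^2,\qquad \liminf\mathcal U_\ell(w_\ell)\ge\mathcal F_\mu(w,\gamma).$$

*Proof.* Let $Iw_\ell$ be the piecewise affine interpolant of $w_\ell|_{L_1}$ on the triangular lattice $L_1$. Then
$$\|\nabla Iw_\ell\|^2+\ell^{-2}\|Iw_\ell-w_\ell\|^2\le C\mathcal E(w_\ell). \tag{11}$$
Lemma 9 and the theorems of Poincaré and Rellich give $w$. For each $\xi$, $W_\ell(\xi)\to\hat w(\xi)$.

Let $\gamma_\ell=-2s(x)/(3\ell)$ on $T^\ell(x)$ for $x\in L_2$, and $\gamma_\ell=0$ elsewhere. Since $\|\gamma_\ell\|^2\le C\mathcal E(w_\ell)$, a subsequence has a weak limit $\gamma$. The transform of $s|_{L_2}$ is $zv-3u$, so $(3u-zv)/(3\ell)\to\hat\gamma$ pointwise. For fixed $\xi$ we have $z=3+O(\ell^2)$, and hence $G_\ell(\xi)\to\hat\gamma(\xi)$.

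By Lemma 7, $Q_\ell\ge0$, so Fatou's lemma applies to (3). If $\mu<\infty$, then $b=0$, and Lemma 8 and (10) give the claim. If $\mu=\infty$, the lower limit of $Q_\ell[W_\ell,G_\ell]$ is $+\infty$ where $\hat\gamma\neq0$. Elsewhere it is at least $\frac a{2\sqrt3}|\xi|^4|\hat w|^2$. ∎

## 6 Interpolating functions and their energies

From now on, in a formula for a lattice function, the upper sign refers to $L_2$ and the lower sign to $L_1$.

For smooth $w,\gamma$, let $w_\ell=w\pm\frac\ell2\gamma$ at the atoms. Taylor expansion at the midpoint of an edge parallel to $\mathbf p_i$ gives, up to errors $O(\ell^3)$,
$$
t_e=-\sqrt3\,\ell^2\,\mathbf p_i^\perp\cdot(\mathbf q(w)+\nabla\gamma),\qquad s_e^+=\ell^2\big(\tfrac32\Delta w+3\mathbf p_i\cdot\nabla\gamma\big),\qquad s_e^-=6\ell\gamma. \tag{12}
$$
Here we used $\mathbf p_{i+1}-\mathbf p_{i+2}=\sqrt3\,\mathbf p_i^\perp$ and $2\nabla^2w\,\mathbf p_i\cdot\mathbf p_i^\perp=\mathbf q(w)\cdot\mathbf p_i^\perp$.

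**Lemma 11.** *Let $\mathbf k_\ell\in\mathcal K$ converge to $\mathbf k$, with $b_\ell/\ell^2\to\mu$. Let $w,\gamma\in C_c^\infty(\Omega)$, with $\gamma=0$ if $\mu=\infty$. Then $\mathcal U_\ell(w\pm\frac\ell2\gamma)\to\mathcal F_\mu(w,\gamma)$.*

*Proof.* Insert (12) in (2), using $\sum\mathbf p_i=0$ and $\sum\mathbf p_i\otimes\mathbf p_i=\frac32I$. The Riemann sums converge to $\mathcal G(w,\gamma)+\frac{8\mu}{\sqrt3}\|\gamma\|^2$, without the last term if $\mu=\infty$. This equals $\mathcal F_\mu(w,\gamma)$, by $\|\Delta w\|=\|\mathbf q(w)\|$ and the identities preceding (10). ∎

The next lemma moves supports into $\Omega$ by local translations, in the manner of [14].

**Lemma 12.** *Let $\mathbf k\in\mathcal K$. For small $\varepsilon>0$ there is a linear operator $J_\varepsilon$ with the following properties. Suppose $w\in H^1(\mathbb R^2)$ and $\gamma\in L^2(\mathbb R^2)$ are supported within distance $\varepsilon$ of $\Omega$. Then $J_\varepsilon w$ and $J_\varepsilon\gamma$ are supported at distance at least $\varepsilon$ from $\Omega^c$. Moreover $\|J_\varepsilon w-w\|\le C\varepsilon\|\nabla w\|$, and*
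$$
\begin{aligned}
\mathcal F_\mu(J_\varepsilon w,J_\varepsilon\gamma)^{1/2}\le{}&(1+C\varepsilon)\mathcal F_\mu(w,\gamma)^{1/2}\\
&+C\sup_{|y|\le C\varepsilon}\big(\|w(\cdot-y)-w\|_{H^1}+\|\gamma(\cdot-y)-\gamma\|\big).
\end{aligned}
$$

*Proof.* Take smooth $\chi_j\ge0$ subordinate to $\Omega$ and to finitely many Lipschitz charts, with $\sum\chi_j\le1$ and equality near $\overline\Omega$. Let $\mathbf v_j$ be a large multiple of the inward vertical vector of the chart, and $\mathbf v_j=0$ for the interior piece. Put
$$J_\varepsilon h=\sum_j\chi_j\,h(\cdot-\varepsilon\mathbf v_j).$$
The first two claims follow directly. By Jensen's inequality,
$$\|J_\varepsilon h\|^2\le\int|h|^2\sum_j\chi_j(\cdot+\varepsilon\mathbf v_j)\le(1+C\varepsilon)\|h\|^2 .$$

Let $\Lambda(w,\gamma)=\mathbf q(w)+\lambda\nabla\gamma$ with $\lambda\in\mathbb R$, and write $h=(w,\gamma)$. Since $\sum_j[\Lambda,\chi_j]h=0$,
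$$\Lambda J_\varepsilon h=J_\varepsilon\Lambda h+\sum_j[\Lambda,\chi_j]\big(h(\cdot-\varepsilon\mathbf v_j)-h\big).$$
The commutators have order one in $w$ and order zero in $\gamma$. This gives the last claim. ∎

On $\mathcal K_*$ one can pass between the lattice and the continuum, in both directions, without increasing the energy. For such $\mathbf k$ write $\mathcal F=\mathcal F_0$ if $b=0$, and $\mathcal F=\mathcal F_\infty$ if $b>0$. On functions supported in a fixed ball,
$$\mathcal F(w,\gamma)\ge c\big(\|w\|_{H^2}^2+\|\gamma\|_{H^1}^2\big). \tag{13}$$

**Lemma 13.** *Let $\mathbf k\in\mathcal K_*$, and let $\mathcal U_\ell$ be given by (1).*

1. *To each finitely supported $w_\ell$ there corresponds $(w,\gamma)$ with $\mathcal F(w,\gamma)\le\mathcal U_\ell(w_\ell)$ and $\|w-w_\ell\|^2\le C\ell^2\mathcal E(w_\ell)$.*
2. *To each compactly supported $(w,\gamma)$ of finite energy there corresponds $w_\ell$ with $\mathcal U_\ell(w_\ell)\le\mathcal F(w,\gamma)$ and $\|w-w_\ell\|\le C\ell(\|\nabla w\|+\|\gamma\|)$.*

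*Both constructions enlarge supports by at most $C\ell$.*

*Proof. Step 1: comparison of symbols.* Let $\delta(\theta)=\operatorname{dist}(\theta,\frac12L^*)$. If $P>0$, then $H>0$ by (6). If $P=0$, say $z_2=z_3$, then $\rho=2|z_1-z_2|^2\le8$. By (4), $\det H$ can then vanish only for $\rho\in\{0,8\}$, that is, for $z_1=\pm z_2$. So all zeros of $\det H$ lie in $\frac12L^*$.

By Łojasiewicz's inequality [16], on a compact set the modulus of a real-analytic function is at least a constant times a power of the distance to its zero set. Since $\det H$ is periodic and $H$ is bounded, for some $N$
$$H(\theta)[u,v]\ge c\,\delta(\theta)^N(|u|^2+|v|^2). \tag{14}$$

If $b=0$, let $Q(\xi)[W,G]$ be the symbol of $\mathcal F_0$ given by (10). If $b>0$, let $Q=\frac a{2\sqrt3}|\xi|^4|W|^2$. For small fixed $\varepsilon$ and large $C$ put
$$\Theta(\theta)=\begin{cases}1+C|\theta|^2&|\theta|\le\varepsilon,\\ C|\theta|^4\delta(\theta)^{-N}&|\theta|>\varepsilon.\end{cases}$$
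We claim that, for almost every $\xi$,
$$Q\le\Theta(\ell\xi)\,Q_\ell,\qquad Q_\ell\le\Theta(\ell\xi)\,Q, \tag{15}$$
where the second inequality is restricted to $G=0$ if $b>0$.

For $\ell|\xi|>\varepsilon$ this follows from (14) and the boundedness of $H$. For $\ell|\xi|\le\varepsilon$ it follows from Lemma 8. Indeed, if $b=0$, then $Q$ is comparable to $|\xi|^4|W|^2+|\xi|^2|G|^2$. If $b>0$, the coefficient of $|G|^2$ in Lemma 8 is at least $8b\ell^{-2}$, and the mixed term is bounded by $8b\ell^{-2}|G|^2+C\ell^2|\xi|^6|W|^2$.

*Step 2: the kernel.* Let
$$\Phi(\theta)=\prod_{j=1,2}\frac{\sin(\theta\cdot\mathbf d_j)}{\theta\cdot\mathbf d_j}.$$
We claim that for a large integer $n$,
$$\sum_{\kappa\in L^*}\Theta(\theta+\kappa)\,\Phi(\theta+\kappa)^{2n}\le1\quad\text{for almost every }\theta. \tag{16}$$
The function $\Phi$ is Lipschitz and vanishes on $\frac12L^*\setminus\{0\}$. So for $|\theta|>\varepsilon$ we have $|\Phi|\le\min\{\lambda,C\delta(\theta),C/|\theta|\}$ with $\lambda<1$. Consequently $\Theta\Phi^{2n}\le C\lambda^{2n}\delta^2|\theta|^{-3}$ there, with $C$ independent of large $n$. The terms of (16) with $|\theta+\kappa|>\varepsilon$ thus add up to at most $C\lambda^{2n}\delta(\theta)^2$.

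At most one term remains, and by periodicity we may assume it has $\kappa=0$. For large $n$ it is at most $(1+C|\theta|^2)(1-c|\theta|^2)^n\le1-c|\theta|^2$. Since $\delta(\theta)\le|\theta|$, (16) follows.

Let $\phi_\ell$ be the $n$-fold convolution of the normalized indicator of $\{t_1\mathbf d_1+t_2\mathbf d_2:|t_j|\le\ell\}$. Convolution with $\phi_\ell$ has multiplier $\Phi(\ell\xi)^n$, and $\omega\ell^2\sum_{x\in L_m}\phi_\ell(\cdot-x)=1$ for $m=1,2$.

*Step 3: part 1.* Put $w^{(m)}=\omega\ell^2\sum_{x\in L_m}w_\ell(x)\phi_\ell(\cdot-x)$ and $w=(w^{(1)}+w^{(2)})/2$. Take $\gamma=(w^{(2)}-w^{(1)})/\ell$ if $b=0$, and $\gamma=0$ otherwise. By (15), the periodicity in (3), and (16),
$$\mathcal F(w,\gamma)=\int_{\mathbb R^2}\Phi^{2n}Q[W,G]\le\int_{\mathbb R^2}\Theta\,\Phi^{2n}Q_\ell[W,G]\le\mathcal U_\ell(w_\ell).$$
Each value of $w$ is a convex combination of nearby values of $w_\ell$, which gives the $L^2$ bound.

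*Step 4: part 2.* Put $w_\ell=\phi_\ell*(w\pm\frac\ell2\gamma)$ at the atoms. Poisson summation, (5) and the triangle inequality for the seminorm $H^{1/2}$ give
$$Q_\ell(\xi)[W,G]^{1/2}\le\sum_{\kappa\in L^*}|\Phi(\ell\xi+\kappa)|^n\,\big(Q_\ell[\hat w,\hat\gamma]\big)^{1/2}(\xi+\kappa/\ell).$$
By (15), Cauchy–Schwarz and (16), the square of this is at most $\sum_\kappa Q[\hat w,\hat\gamma](\xi+\kappa/\ell)$. Integration over $B/\ell$ gives the energy bound. The $L^2$ bound follows from Poincaré's inequality on balls of radius $C\ell$. ∎

## 7 Proofs of Theorems 1, 2 and 3

**Proof of Theorem 2.** *Stable constants with $a>0$.* It suffices to treat $\ell$-dependent constants. Lemma 10 gives the liminf inequality. Indeed, since $\Omega$ is Lipschitz, a function of $H^m(\mathbb R^2)$ supported in $\overline\Omega$ belongs to $H_0^m(\Omega)$.

Conversely, let $w\in H^1_0(\Omega)$ and $\gamma\in L^2(\Omega)$ satisfy $\mathcal F_\mu(w,\gamma)<\infty$. Apply $J_\varepsilon$ and then mollify; mollification does not increase $\mathcal F_\mu$. By Lemma 12 we obtain pairs in $C_c^\infty(\Omega)$ that converge to $(w,\gamma)$ in $L^2$, with upper limit of the energies at most $\mathcal F_\mu(w,\gamma)$. Lemma 11 and the lower semicontinuity of the upper Γ-limit give the limsup inequality.

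*Stable constants with $a=0$.* The energies are non-negative. By Lemma 11 with $\gamma=0$, the upper Γ-limit vanishes on $C_c^\infty(\Omega)$. It therefore vanishes everywhere.

*Unstable constants.* By Lemma 7, $H$ has a negative direction on an open set. So some square-summable complex function on the unit lattice has negative energy. Truncating and taking its real or imaginary part, we find a real finitely supported $\psi$ with negative energy.

A rescaled translate of $\psi$ has energy $-c\ell^{-2}$ and $L^2$ norm $O(\ell)$. Given $w\in C_c^\infty(\Omega)$, place such a translate in $\Omega\setminus\operatorname{supp}w$ and add it to the lattice values of $w$. By (12), the energies tend to $-\infty$. So the upper Γ-limit is $-\infty$ on a dense set, hence everywhere.

*Simply connected sets.* Let $\mathbf k$ be interior to $\mathcal K$. Lemmas 9–11 do not use boundary regularity, and $C_c^\infty(\Omega)$ is dense in $H^2_0(\Omega)$. It remains to show that a limit $w$ of a bounded-energy sequence lies in $H_0^2(\Omega)$. Since $\mathbf k-c(1,1,1)\in\mathcal K$ for some $c>0$,
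$$\sum\mathsf Z_{e,j}^2+\sum\mathsf C_{e,j}^2+\sum s(x)^2\le C\ell^2\,\mathcal U_\ell(w_\ell). \tag{17}$$

The set $\Omega^c$ is connected and unbounded. So the atoms whose triangles meet it form an infinite connected graph, on which $w_\ell=0$. Fix $R$. Any atom within $R\ell$ of $\partial\Omega$ can be reached by a non-backtracking walk of at most $C_R$ steps whose first three atoms belong to this graph. (One may go around a hexagon to reverse direction.)

Any four consecutive atoms of the walk define a Z- or C-strain in which the last atom has coefficient $\pm1$. Induction along the walk and (17) give
$$\sum_{\operatorname{dist}(x,\partial\Omega)\le R\ell}w_\ell(x)^2\le C_R\ell^2 .$$
Setting these values to zero keeps the energy bounded and preserves the limit. For $R$ large, Lemma 13 then gives functions compactly supported in $\Omega$, bounded in $H^2$, that converge to $w$. Thus $w\in H^2_0(\Omega)$. ∎

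**Remark 3.** For $b=0$ some boundary regularity is needed, also in the corresponding statements of [2]. Let $\Omega$ be the unit disc slit along the positive $x_1$-axis. Let $\chi$ be a test function on the disc that is not identically zero on the slit. The displacement equal to $x_2\chi$ on $L_1$ and $(x_2-\ell/2)\chi$ on $L_2$ lies in $\mathcal A_\ell$, and has bounded energy by (12). Its limit $x_2\chi$ is not in $H^2_0(\Omega)$.

**Proof of Theorem 1.** Lemma 10 gives compactness for $\mathbf k\in\mathcal K$, $a>0$. In every other case $\mathcal U_0\le0$ on $L^2(\Omega)$. A diagonal choice of recovery sequences then has energy bounded above and norms tending to infinity.

If $\mathbf k\in\mathcal K_*$, the limits lie in $H^2_0(\Omega)$ by (13). Otherwise $b=m_1m_2=0$. Take $w=\chi(x_1)h(x_2)$ compactly supported in $\Omega$, with $\chi\neq0$ smooth and $h\in H^1\setminus H^2$. Then
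$$\mathbf q(w)+\nabla\partial_2w=(3\partial_{12}w,\ \partial_{11}w)\in L^2 .$$
Choose $\gamma=\partial_2w$ if $m_1=0$, and $\gamma=-\frac12\partial_2w$ if $m_2=0$. This shows $\mathcal N_0(w)<\infty$, although $w\notin H^2$. A recovery sequence for $w$ completes the proof. ∎

**Proof of Theorem 3.** By Lemma 9, (11) and (13), the minimizers exist, are unique, and have energy at most $C\|f\|^2$.

To the discrete minimizer apply part 1 of Lemma 13, followed by $J_{C\ell}$. To the continuum minimizer and its optimal $\gamma$ apply $J_{C\ell}$, followed by part 2 of Lemma 13. Each procedure gives a competitor for the other problem. By (13), the translation errors in Lemma 12 are at most $C\ell\|f\|$. So the energy increases by at most $C\ell\|f\|^2$, and the displacement changes by at most $C\ell\|f\|$ in $L^2$. This proves the bound on the minima.

The operators $\mathcal R_\ell$ are self-adjoint, and $M_\ell(f)=-\frac12\int f\,\mathcal R_\ell f$. Hence $\|\mathcal R_\ell-\mathcal R_0\|\le C\ell$ in operator norm. The min–max principle gives the statement on eigenvalues.

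For optimality, take $\Omega=\{x:x\cdot\mathbf p_j>-1,\ j=1,2,3\}$. The vertices of the triangles $T^\ell$ satisfy $x\cdot\mathbf p_j\in-\ell(\frac12+\frac32\mathbb Z)$. So the rescaled set of unclamped atoms is constant while $1/\ell$ ranges over $(\frac12+\frac32n,\,2+\frac32n)$. By scaling, $\|\mathcal R_\ell\|=c_n\ell^4$ on this interval. Since $\|\mathcal R_\ell\|\to\|\mathcal R_0\|>0$, its oscillation on the interval is at least $c/n$. Thus $\|\mathcal R_\ell\|-\|\mathcal R_0\|$ is not $o(\ell)$. ∎

## 8 Proofs of Theorems 4 and 5

**Proof of Theorem 4.** By Theorem 3, the quadratic forms $(M_\ell-M_0)/\ell$ are uniformly bounded on $L^2(\Omega)$. By elliptic regularity, $f\mapsto\Delta w|_{\partial\Omega}$ is bounded into $L^2(\partial\Omega)$. So we may assume that $f$, and hence $w$, is smooth up to the boundary. In this proof we extend $w$ to a function in $C_c^\infty(\mathbb R^2)$, and $f$ by $\frac a{\sqrt3}\Delta^2w$.

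Let $\langle\cdot,\cdot\rangle$ and $|\cdot|$ be the unweighted scalar product and norm of lattice functions. Write (1) as $\frac1{2\ell^2}\langle\psi,\mathsf H\psi\rangle$, so that $\mathsf H$ has finite range and symbol $\frac23H$. Let $X=\{x:T^\ell(x)\subset\Omega\}$, and let $\mathsf H_X$ be the compression of $\mathsf H$ to functions on $X$.

*Step 1: localization.* Put $d(x)=1+\operatorname{dist}(x,\partial\Omega)/\ell$, and let $\sigma$ range over all strains in (1). We claim that, for $\psi$ supported in $X$,
$$\sum_x\frac{\psi(x)^2}{d(x)^4}+\sum_{e=(x,y)}\frac{(\psi(x)-\psi(y))^2}{d(x)^2}+\sum_\sigma\sigma(\psi)^2\le C\langle\psi,\mathsf H\psi\rangle. \tag{18}$$
The last sum is bounded by (17).

For the other two we use Hardy's inequality [17]. If $U$ is a bounded smooth domain with boundary distance $\delta_U$, and $h$ is compactly supported in $U$, then
$$\int h^2\delta_U^{-m-2}\le C\int|\nabla h|^2\delta_U^{-m},\qquad m=0,2 .$$
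Take for $U$ the $C\ell$-neighborhood of $\Omega$, for which the constant is uniform in $\ell$. With $g_j(x)=\psi(x+\ell\mathbf p_j)-\psi(x)$ on $L_2$, we have $\mathsf Z_{e,j}=g_j(x)-g_j(x+\ell\mathbf p_i-\ell\mathbf p_j)$. So the Z-strains control the gradient of the piecewise affine interpolant of $g_j$. The case $m=0$ then bounds the second sum. The case $m=2$, applied to the interpolants of $\psi|_{L_1}$ and $\psi|_{L_2}$, bounds the first.

Now let $r$ be supported in $X\cap\{d\le C\}$, and let $\psi=\mathsf H_X^{-1}r$. By (18),
$$\langle r,\mathsf H_X^{-1}r\rangle=\langle\psi,\mathsf H\psi\rangle\le C|r|^2. \tag{19}$$
Let $\chi=\chi_0(d/R)$, where $\chi_0$ is smooth, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. For $\varepsilon>0$,
$$\langle r,(\mathsf H_X+\varepsilon)^{-1}r\rangle=\max_\zeta\big(2\langle r,\zeta\rangle-\langle\zeta,(\mathsf H_X+\varepsilon)\zeta\rangle\big).$$
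Testing with $\zeta=(1-\chi)\psi$ gives
$$0\le\big\langle r,(\mathsf H_X^{-1}-(\mathsf H_X+\varepsilon)^{-1})r\big\rangle\le\langle\chi\psi,\mathsf H\chi\psi\rangle+\varepsilon|(1-\chi)\psi|^2. \tag{20}$$

For $R$ larger than a fixed $R_0$ we have $\langle\chi^2\psi,\mathsf H\psi\rangle=\langle\chi^2\psi,r\rangle=0$. Thus $\langle\chi\psi,\mathsf H\chi\psi\rangle$ is a sum of bounded multiples of
$$\sigma(\chi\psi)^2-\sigma(\chi^2\psi)\sigma(\psi).$$
This expression vanishes if $\chi$ is constant on the atoms of $\sigma$. Otherwise write $\sigma(\psi)=\sum_yc_y\psi(y)$ and fix one of its atoms $x$. Then
$$\sigma(\chi\psi)=\chi(x)\sigma(\psi)+\psi(x)\sigma(\chi)+\sum_yc_y(\chi(y)-\chi(x))(\psi(y)-\psi(x)).$$
For small $\ell$ we have $\sigma(\chi)=O(R^{-2})$ and $\chi(y)-\chi(x)=O(R^{-1})$. The same holds for $\chi^2$. So $\langle\chi\psi,\mathsf H\chi\psi\rangle$ is at most $C$ times the part of the left side of (18) located in $\{R<d<4R\}$.

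These layers are disjoint for $R=4^iR_0$, $1\le i\le N$. Choosing the best one bounds (20) by $C(N^{-1}+\varepsilon4^{4N})|r|^2$.

Choose polynomials $\pi_j$, depending only on $\mathbf k$, with $|\pi_j(\lambda)-(\lambda+1/j)^{-1}|\le1/j$ on $[0,\|\mathsf H\|]$. We have shown that there are $\eta_j\to0$, independent of $r$, such that for each $j$ and all small $\ell$
$$\big|\langle r,(\mathsf H_X^{-1}-\pi_j(\mathsf H_X))r\rangle\big|\le\eta_j|r|^2. \tag{21}$$

*Step 2: reduction to the boundary.* Define at the atoms
$$\tilde w=w\pm\ell^3\,\frac{3\alpha-b}{48b}\operatorname{div}\mathbf q(w).$$
The symbol of $\operatorname{div}\mathbf q$ is $-i\varpi$. By (9), the correction cancels the cubic term of $\mathsf H w$, and
$$\mathsf H\tilde w=\tfrac\omega2\ell^4f\pm\ell^5f_1+O(\ell^6)$$
for a smooth function $f_1$.

Put $\bar w=1_X\tilde w$, $r=1_X\mathsf H(1_{X^c}\tilde w)$, and $F(x)=\ell^2\int_{T^\ell(x)}f$ for $x\in X$. Then
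$$F=\mathsf H_X\bar w+r+r',\qquad r'=\mp\ell^5f_1+O(\ell^6).$$
The function $r$ is supported in $\{d\le C\}$. Since $w$ and $\nabla w$ vanish on $\partial\Omega$,
$$\limsup\ell^{-3}|r|^2\le C\int_{\partial\Omega}(\Delta w)^2. \tag{22}$$
We have
$$-2\ell^2M_\ell(f)=\langle F,\mathsf H_X^{-1}F\rangle=\langle F,\bar w\rangle+\langle r+r',\bar w\rangle+\langle r+r',\mathsf H_X^{-1}(r+r')\rangle .$$

Atoms are the centroids of their triangles, so $\ell^{-2}\langle F,\bar w\rangle=\int_\Omega fw+O(\ell^2)$, and $\int_\Omega fw=-2M_0(f)$. The contributions of the two sublattices to $\langle r',\bar w\rangle$ cancel at leading order, so this term is $o(\ell^3)$. By (18), $\|\mathsf H_X^{-1}\|\le C\ell^{-4}$, and hence $\langle r',\mathsf H_X^{-1}r'\rangle=O(\ell^4)$. Using (19) and (22) for the mixed term, we obtain
$$\frac{M_\ell(f)-M_0(f)}\ell=-\frac1{2\ell^3}\langle r,\bar w+\mathsf H_X^{-1}r\rangle+o(1). \tag{23}$$

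*Step 3: equidistribution.* Write the atoms near $\partial\Omega$ as $x=y+\ell t\,\nu(y)$, with $y\in\partial\Omega$. We claim that, for $m=1,2$,
$$\omega\ell\sum_{x\in L_m}\delta_{(y,t)}\to ds\,dt\quad\text{vaguely on }\partial\Omega\times\mathbb R. \tag{24}$$
For an arc $I$, counting lattice cells shows that $I\times[-T,T]$ has mass $(2T+O(1))|I|+o(1)$, with $O(1)$ independent of $I$ and $T$. So every subsequential limit has the form $ds\otimes\lambda_y$.

Translation by $\ell\mathbf d_i$ sends $(y,t)$ to $(y,t+\mathbf d_i\cdot\nu(y))+O(\ell)$. Hence $\lambda_y$ is invariant under the shifts by $\mathbf d_1\cdot\nu(y)$ and $\mathbf d_2\cdot\nu(y)$. By hypothesis these are rationally independent for almost every $y$. Thus $\lambda_y$ is a multiple of $dt$, and letting $T\to\infty$ in the count shows that the multiple is $1$. This proves (24).

*Step 4: the edge energy.* Take the unit lattice, translated so that an atom of $L_m$ lies at the origin. Replace $\Omega$ by the half-plane $\{x:t+x\cdot\nu>0\}$ and $\tilde w$ by $\frac12(t+x\cdot\nu)^2$. Let $h_{j,m}(\nu,t)$ be the resulting value of $r\,(\bar w+\pi_j(\mathsf H_X)r)$ at the origin.

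This value depends on finitely many atoms. So $h_{j,m}$ is bounded, vanishes for large $|t|$, and is continuous off finitely many graphs $t=-x\cdot\nu$, with $x$ a vertex of a triangle. In particular
$$\varphi_j(\nu)=-\frac1{2\omega}\sum_{m=1}^2\int_{\mathbb R}h_{j,m}(\nu,t)\,dt$$
is continuous.

For the actual domain, the value of $r\,(\bar w+\pi_j(\mathsf H_X)r)$ at $x\in L_m$ is always $O(\ell^4)$. Outside $O(\ell)$-neighborhoods of the exceptional graphs it equals
$$\ell^4(\Delta w(y))^2h_{j,m}(\nu(y),t)+O(\ell^5).$$
By (21)–(24), every cluster point $\Lambda$ of $(M_\ell(f)-M_0(f))/\ell$ therefore satisfies
$$\Big|\Lambda-\int_{\partial\Omega}\varphi_j(\nu)(\Delta w)^2\Big|\le C\eta_j\int_{\partial\Omega}(\Delta w)^2. \tag{25}$$

Apply (25) on the unit disc, where every smooth function on the circle is the trace of $\Delta w$ for a smooth clamped $w$. It follows that $\|\varphi_j-\varphi_{j'}\|_\infty\le C(\eta_j+\eta_{j'})$. So $\varphi_j$ converges uniformly to a continuous $\varphi$ that depends only on $\mathbf k$. Letting $j\to\infty$ in (25) for the given $\Omega$ proves the theorem. ∎

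**Proof of Theorem 5.** *Liminf inequality.* Let $w_\ell\rightharpoonup w$ in $L^2(\Omega)$ with bounded energy. Since the constants are non-negative, $\mathcal V_\ell$ dominates the part of (2) coming from edges whose six atoms lie in $\Omega$. Call these edges complete. Define the measures
$$\mathsf W_\ell=\frac{\omega\ell^2}2\sum_{x\in\Omega}w_\ell(x)\delta_x,\qquad \mathsf G_\ell=\omega\ell\sum_{x\in\Omega}\pm w_\ell(x)\delta_x .$$
Then $\mathsf W_\ell\to w$ in $\mathcal D'(\Omega)$, and $\mathsf W_\ell$ and $\ell\mathsf G_\ell$ have locally bounded mass.

For an edge quantity $h$, let $[h]_i$ be the measure with mass $\omega\ell^2h_e$ at the midpoint of each complete edge parallel to $\mathbf p_i$. Summing by parts and expanding a test function as in (12), we find in $\mathcal D'(\Omega)$
$$
\begin{aligned}
\ell^{-2}[t]_i&=-\sqrt3\,\mathbf p_i^\perp\cdot(\mathbf q(\mathsf W_\ell)+\nabla\mathsf G_\ell)+O(\ell),\\
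\ell^{-2}[s^+]_i&=\tfrac32\Delta\mathsf W_\ell+3\mathbf p_i\cdot\nabla\mathsf G_\ell+O(\ell),\\
\ell^{-1}[s^-]_i&=6\mathsf G_\ell+O(\ell).
\end{aligned}\tag{26}
$$
The errors have this size because the next term in $\mathsf G_\ell$ vanishes in each line. Indeed, point reflection in the midpoint of $e$ exchanges the sublattices, fixes $t_e$ and $s_e^+$, and reverses $s_e^-$.

If $\ell^{-2}\sum h_e^2$ is bounded, then by Cauchy–Schwarz a subsequence of $\ell^{-2}[h]_i$ converges to some $h^i\in L^2(\Omega)$, with
$$\int_\Omega(h^i)^2\le\liminf\omega\ell^{-2}\sum_{e\parallel\mathbf p_i}h_e^2. \tag{27}$$

If $b>0$, this applies to $s^-$. Then (26) gives $\mathsf G_\ell\to0$, and we set $\gamma=0$. If $b=0$, then $\alpha=\beta>0$. Multiplying the second line of (26) by $\mathbf p_i$ and summing shows that $\nabla\mathsf G_\ell$ converges to an $L^2$ field. By de Rham's theorem this field is $\nabla\gamma$, with $\gamma\in H^1(\Omega)$. In both cases (26) and (27) give $\liminf\mathcal V_\ell(w_\ell)\ge\mathcal G(w,\gamma)$.

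If $\alpha>0$, we obtain $\mathbf q(w)\in L^2(\Omega)$. Every third derivative of $w$ is a combination of first derivatives of $\mathbf q(w)$. By Lions' lemma [18], a distribution on a bounded Lipschitz domain whose gradient is in $H^{-1}$ belongs to $L^2$. Hence $w\in H^2(\Omega)$.

*Recovery sequence.* For $w,\gamma$ smooth on $\mathbb R^2$, with $\gamma=0$ if $b>0$, take $w_\ell=w\pm\frac\ell2\gamma$. By (12), each strain with non-zero coefficient in (1) is $O(\ell^2)$. So the $O(1/\ell)$ terms near the boundary contribute $O(\ell)$, and $\mathcal V_\ell(w_\ell)\to\mathcal G(w,\gamma)$.

Smooth functions are dense in $H^2(\Omega)$ and in $H^1(\Omega)$. They are also dense in $\{w\in L^2:\Delta w\in L^2\}$ with the graph norm. To see this, let $(g,h)\in L^2(\Omega)^2$ annihilate $(\psi,\Delta\psi)$ for all smooth $\psi$. The zero extensions satisfy $\Delta h=-g$ in $\mathbb R^2$. So $h\in H^2_0(\Omega)$, and $(g,h)$ annihilates the whole graph of $\Delta$. The limsup inequality follows by density.

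*Sharpness.* Let $Y$ be the four atoms, in the unit lattice, of a strain with negative coefficient. Let $Y'$ be the set of their other nearest neighbors. Choose a unit vector $\nu$ that is not parallel to any segment joining two atoms. Take lattice translates $Y_j\cup Y_j'$ that lie in a fixed strip $\{0<x\cdot\nu<C\}$, at bounded distance from $2^j\nu^\perp$.

The points of $Y_j\cup Y_j'$ have distinct projections on the line $x\cdot\nu=0$. So there is a non-negative function on this line whose subgraph contains $Y_j$ and misses $Y_j'$. Its Lipschitz constant and the diameter of its support can be bounded independently of $j$.

Scale these profiles by $\ell_j=4^{-j}$. For large $j$ their supports are disjoint. Attach them to a square lying below the line, with one side on it centered at the origin. The result is a Lipschitz domain.

For $\ell=\ell_j$, the set $\ell_jY_j$ is a connected component of the sheet and carries exactly one term of the energy. Take the lattice values of any smooth $w$ and add $1$ at one atom of this component. The resulting functions converge to $w$ in $L^2$, while their energies tend to $-\infty$. By density, the lower Γ-limit is $-\infty$ everywhere. ∎
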